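\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\shP}{\mathsf{\#P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Part}{\operatorname{Part}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}

\title[Enumerative invariants with arbitrary finite target]{The complexity of enumerative invariants of homology spheres and knots with an arbitrary finite target}
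\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a finite group $G$. When $G$ is non-abelian simple, Kuperberg and Samperton proved that it is $\shP$-complete to count homomorphisms to $G$ from the group of a homology 3-sphere or of a knot. We determine the complexity of both counting problems for every $G$.

For homology spheres and every non-trivial perfect $G$, the number of $G$-quotients is almost parsimoniously $\shP$-complete, and their existence is $\NP$-complete. The conjecture that the reduction can always be made parsimonious is false, but it holds when $G$ is directly indecomposable with trivial solvable radical. For knots, colorings by a generating conjugacy class can be counted in polynomial time if $G$ is metabelian modulo its hypercenter, and the problem is $\shP$-complete otherwise. In particular it is hard for $\Sym(4)$, contrary to a conjecture of Rowell. The existence of a surjective coloring is $\NP$-complete for every non-solvable $G$.
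\end{abstract}

\maketitle

\section{Introduction}

Section~\ref{ss:background} recalls the problem and Section~\ref{ss:results} states two main theorems, one for closed manifolds and one for knots. Section~\ref{ss:sketch} sketches the proofs, and Section~\ref{ss:related} compares the results with earlier work.

\subsection{Background}\label{ss:background}
An old way to tell two knots or two 3-manifolds apart is to count the homomorphisms from their fundamental groups to a finite group $G$. For Fox colorings this is linear algebra. At the other extreme, Kuperberg and Samperton \cite{KS1,KS2,Sam} showed that the count is intractable when $G$ is non-abelian simple, even for homology spheres and for knots in $S^3$.

Samperton's dissertation \cite[Sec.~7.3]{Sam} ends with two conjectures about the remaining groups. The first is that the theorem for homology spheres extends to all finite perfect groups. The second, due to Rowell \cite{Row} and reported there with some doubt, is that the count for link complements takes polynomial time whenever $G$ is solvable. We settle both.

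\subsection{Statement of results}\label{ss:results}

\subsubsection{Preliminaries}
Our notation follows \cite{Sam}. For a connected space $X$, let $H(X,G)$ be the set of homomorphisms $\pi_1(X)\to G$, and let $Q(X,G)$ be the set of kernels of the surjective ones. For an oriented knot $K$ with meridian $\gamma$ and an element $c\in G$, let $H(K,G,c)$ be the set of homomorphisms $\pi_1(S^3\smallsetminus K)\to G$ with $\gamma\mapsto c$. We call these \emph{colorings}. Let $Q(K,G,c)$ be the set of kernels of surjective colorings. The group is always fixed, and the input is a triangulation or a knot diagram.

We write $\Rad(G)$ for the largest solvable normal subgroup of $G$, and $\bar G=G/\Rad(G)$. The hypercenter $Z_\infty(G)$ is the last term of the upper central series. In this paper a finite group is \emph{monolithic} if it has a unique minimal normal subgroup and that subgroup is non-abelian. The types of reduction are defined in Section~\ref{ss:reductions}.

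\subsubsection{Closed 3-manifolds}

\begin{mthm}\label{th:main1}
Let $G$ be a non-trivial finite perfect group, and let the input $M$ be a triangulated homology 3-sphere.
\begin{enumerate}
\item The invariant $\#Q(M,G)$ is almost parsimoniously $\shP$-complete. Deciding whether it is non-zero is Karp $\NP$-complete.
\item If $\Rad(G)=1$ and $G$ is not a direct product of two non-trivial groups, then $\#Q(M,G)$ is parsimoniously $\shP$-complete.
\item More precisely, fix $N\ge|G|$. A 3-CNF formula with $n\ge N$ variables and $s$ solutions can be converted in polynomial time to a homology sphere $M$ such that
\begin{equation}\label{e:main}
\#Q(M,E)=\sum_{k\ge1}a_{E,k}(n)\binom sk
\end{equation}
for every group $E$ with $1<|E|\le N$. The coefficients are non-negative integers that depend on the formula only through $n$, and they can be computed in time polynomial in $n$. We have $a_{G,1}(n)\ge1$, and $a_{E,k}(n)=0$ unless $\bar E$ is a direct product of $k$ non-trivial quotients of $\bar G$.
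\end{enumerate}
\end{mthm}

When $G$ is simple, we recover \cite[Thm.~1]{Sam}, including the absence of surjections onto non-trivial proper subgroups. Part 2 also covers groups such as $\Alt(5)\wr\Alt(5)$.

The word ``almost'' cannot be removed from part 1. If $S$ is non-abelian simple, then an $S\times S$ quotient is the same thing as a pair of distinct $S$ quotients, so
\begin{equation}\label{e:triangle}
\#Q(M,S\times S)=\binom{\#Q(M,S)}{2}.
\end{equation}
This number is never $2$. Thus the literal form of the conjecture in \cite{Sam} is false, and the higher binomial coefficients in \eqref{e:main} are unavoidable.

\begin{cor}\label{c:spheres}
Let $G$ be any finite group and let $M$ range over homology 3-spheres. If $G$ is solvable, then $\#H(M,G)=1$. Otherwise $\#H(M,G)$ is almost parsimoniously $\shP$-complete, and deciding whether it exceeds $1$ is Karp $\NP$-complete.
\end{cor}

\subsubsection{Knot complements}
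Given $c\in G$, there is a largest subgroup $G_c\le G$ that is the normal closure of $c$ in itself. Every coloring has its image in $G_c$, so nothing is lost by assuming that $G=G_c$.

\begin{mthm}\label{th:main2}
Let $G$ be a finite group normally generated by $c$, and let the input $K$ be an oriented knot diagram.
\begin{enumerate}
\item If $G/Z_\infty(G)$ is metabelian, then $\#H(K,G,c)$ and $\#Q(K,G,c)$ are in $\FP$.
\item Otherwise both invariants are $\shP$-complete via Turing reduction.
\item If $G$ is not solvable, then deciding whether $Q(K,G,c)$ is non-empty is Karp $\NP$-complete. If $G$ is monolithic, then $\#Q(K,G,c)$ is parsimoniously $\shP$-complete.
\end{enumerate}
\end{mthm}

Part 1 is standard; the point is that there are no other easy cases. The last assertion of part 3 applies, for instance, to colorings by transpositions in $\Sym(m)$ with $m\ge5$.

\begin{cor}\label{c:knots}
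For a finite group $G$, the invariant $\#H(S^3\smallsetminus K,G)$ is in $\FP$ if $G_c/Z_\infty(G_c)$ is metabelian for every $c\in G$. Otherwise it is $\shP$-complete via Turing reduction. In particular it is $\shP$-complete for $G=\Sym(4)$, so Rowell's conjecture is false unless $\shP\subseteq\FP$.
\end{cor}

\subsection{Proof sketches}\label{ss:sketch}
The reductions in \cite{Sam} simulate a reversible circuit on a surface. For a general $G$, it is hard to follow every homomorphism through such a circuit. We use \emph{filters} instead. A filter replaces a handlebody in a 3-manifold. It deletes the homomorphisms that have one specified monolithic quotient on that handlebody, keeps all other homomorphisms to groups of order at most $N$, and creates no new ones.

To make a filter we need a mapping class that moves a few surjections onto a monolithic group and fixes a very large set of other homomorphisms. The orbit theorem of Dunfield and Thurston shows that any one of these homomorphisms can be fixed. Babai's Unaffected Stabilizer Theorem, from his work on graph isomorphism, then shows that all of them can be fixed at once. With filters we can impose arbitrary relations on a 3-manifold group, up to solvable radicals (Theorem~\ref{th:sieve}). This gives Theorem~\ref{th:main1} and Theorem~\ref{th:main2}(3).

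The proof of Theorem~\ref{th:main2}(2) is independent of this. We start from a connected sum of many copies of one knot and couple the summands so as to obtain a hard partition function. If $G'$ is not nilpotent, the coupling ties strands into a torus knot. If $G'$ is nilpotent of class $d$, it is a Brunnian braid, which is detected only by the last term of the lower central series.

\subsubsection*{Outline}
Sections~\ref{s:complexity} and~\ref{s:group} collect the complexity theory and the group theory. Section~\ref{s:mcg} treats mapping class group actions, and Section~\ref{s:filters} builds the filters. Section~\ref{s:red} contains the reductions, and Section~\ref{s:discussion} says what remains open.

\subsection{Related results}\label{ss:related}
The closest results are those of Kuperberg and Samperton \cite{KS1,KS2,Sam}. We borrow their idea of a Torelli gadget that acts trivially on unwanted homomorphisms. The route from an orbit theorem to an alternating group through 6-transitivity is due to Dunfield and Thurston \cite{DT}. Krovi and Russell \cite{KR} had earlier proved hardness for links and certain conjugacy classes of alternating groups, and Mochon \cite{Moc} proved a universality theorem for braiding over non-solvable groups.

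More recently, Samperton and Wei\ss\ \cite{SWe} showed that counting homomorphisms from finitely presented groups to any non-abelian $G$ is $\shP$-hard. Galindo's dichotomy for quantum invariants \cite{Gal} implies the same for closed 3-manifolds. Both use Turing reductions. Galindo's manifolds have large first Betti number, and for homology spheres and knots the dividing line is in a different place, as the results above show. Elder, Shen and Wei\ss\ \cite{ESW} proved that the existence of a surjection from a finitely presented group onto a fixed non-nilpotent dihedral group is $\NP$-complete.

Sawin and Wood \cite{SWo} determined which combinations of finite quotients a closed 3-manifold can have. Their theorem also controls abelian chief factors, but it is a probabilistic existence result. Theorem~\ref{th:sieve} controls only the quotients by solvable radicals, but it runs in polynomial time and applies to knots.

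On the easy side, Eisermann \cite{Eis} showed that the number of homomorphisms from a knot group to a nilpotent group is constant. Kirby and Melvin \cite{KM} used cubic forms as a source of hardness for a quantum invariant, and the multilinear phases in Section~\ref{ss:nilpotent} play a similar role.

\section{Complexity theory and algorithms review}\label{s:complexity}

\subsection{Reductions and complete problems}\label{ss:reductions}
We use the definitions of \cite[Sec.~2.1]{Sam}. A counting problem $F$ is \emph{parsimoniously} $\shP$-hard if every problem in $\shP$ has the form $F\circ u$ with $u\in\FP$. It is \emph{almost parsimoniously} $\shP$-hard if every problem in $\shP$ has the form $v\circ F\circ u$ with $u,v\in\FP$. Thus there is one query, and the answer is read from its value alone. (In \cite{KS2} the map $v$ is also required to be affine. By \eqref{e:triangle}, that is impossible for $\#Q(M,S\times S)$, since the triangular numbers contain no infinite arithmetic progression.) A \emph{Turing reduction} may make polynomially many queries.

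Our counting problems lie in $\shP$ and our existence problems lie in $\NP$ \cite[Sec.~2.3]{Sam}, so only hardness is at issue. We reduce from two problems. The first is counting the solutions of a 3-CNF formula, which is parsimoniously $\shP$-complete \cite[Ch.~17]{AB}. The second is a partition function.

\begin{thm}[Bulatov--Grohe \cite{BG}]\label{th:bg}
Let $C$ be a fixed symmetric matrix of rank at least $2$, with index set $I$ and positive integer entries. Then the function
\[
\Part_C(\Theta)=\sum_{x:V(\Theta)\to I}\ \prod_{uv\in E(\Theta)}C(x_u,x_v)
\]
of a finite multigraph $\Theta$ is $\shP$-hard via Turing reduction.
\end{thm}

\subsection{Standard algorithms}

\begin{lemma}\label{l:central}
The projection $G\to G/Z_\infty(G)$ induces a bijection on colorings of any knot.
\end{lemma}

\begin{proof}
By induction it is enough to divide by a central subgroup $Z$. A knot group $\pi$ has $H^2(\pi;Z)=0$, so every homomorphism $\pi\to G/Z$ lifts. The lifts form a torsor over $\operatorname{Hom}(\pi,Z)$, which evaluation at $\gamma$ identifies with $Z$. So exactly one lift sends $\gamma$ to $c$.
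\end{proof}

M\"obius inversion in the subgroup lattice gives
\begin{equation}\label{e:mobius}
|\Aut(G,c)|\cdot\#Q(K,G,c)=\sum_{c\in B\le G}\mu(B,G)\,\#H(K,B,c),
\end{equation}
where $\Aut(G,c)$ is the group of automorphisms that fix $c$.

\begin{proof}[Proof of Theorem~\ref{th:main2}(1)]
The hypothesis says that $G''\le Z_\infty(G)$, and this passes to subgroups. By \eqref{e:mobius} and Lemma~\ref{l:central}, it suffices to compute $\#H(K,B,c)$ for a metabelian group $B$. Each Wirtinger generator maps to $y_ic$ for some $y_i$ in the abelian group $B'$. The Wirtinger relations are linear equations in the $y_i$, and their solutions can be counted using the Smith normal form \cite{KB}.
\end{proof}

We will use the theorem of Gonz\'alez-Acu\~na \cite{GA} and Johnson \cite{Joh} that if $c$ normally generates a finite group $G$, then some knot has a surjective coloring by $(G,c)$.

\begin{lemma}\label{l:dedekind}
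The invariant $\#H(K,G,c)$ is Turing reducible to $\#H(S^3\smallsetminus K,G)$. If $c$ normally generates $G$, then it is also Turing reducible to $\#Q(K,G,c)$.
\end{lemma}

\begin{proof}
Each function $\#H(-,B,c)$ is a character of the monoid of knots under connected sum, and distinct characters are linearly independent. Suppose that $F=\sum_i\lambda_ih_i$, with distinct characters $h_i$ and with all $\lambda_i\ne0$. There are fixed knots $K_j$ such that the matrix $(h_i(K_j))$ is invertible. The values $F(K\#K_j)$ then determine every $h_i(K)$.

For the first claim, apply this to $\sum_{c\in G}\#H(-,G,c)$. For the second, apply it to \eqref{e:mobius}. The term $B=G$ does not cancel, because a knot with a surjective coloring distinguishes it from every other term.
\end{proof}

Consequently Corollary~\ref{c:knots} follows from Theorem~\ref{th:main2}, and in Theorem~\ref{th:main2}(2) we need only treat $\#H$.

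\section{Group theory lemmas}\label{s:group}

\subsection{Monolithic groups}
Let $L$ be monolithic, with minimal normal subgroup $U$. Then $U$ is perfect and lies in every non-trivial normal subgroup. Hence $C_L(U)=1$ and $\Rad(L)=1$. The next two facts are well known.

\begin{lemma}\label{l:prime}
Let $\sigma:\pi\onto L$ be a surjection. If finitely many normal subgroups of $\pi$ each have non-trivial image, then the image of their intersection contains $U$.
\end{lemma}

\begin{proof}
We have $\sigma(N_1\cap N_2)\ge[\sigma(N_1),\sigma(N_2)]\ge[U,U]=U$. Now use induction.
\end{proof}

\begin{lemma}\label{l:rad}
For a finite group $E$, the subgroup $\Rad(E)$ is the intersection of the kernels of the monolithic quotients of $E$.
\end{lemma}

\begin{proof}
The radical dies in every monolithic quotient, so we may assume that $\Rad(E)=1$. Every minimal normal subgroup $U$ of $E$ is then non-abelian. A normal subgroup either contains $U$ or centralizes it, so $E/C_E(U)$ is monolithic. The intersection of the subgroups $C_E(U)$ contains no minimal normal subgroup, and so it is trivial.
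\end{proof}

\subsection{Alternating quotients}
We quote two consequences of the classification of finite simple groups. The first is that a 6-transitive group on a finite set $\Omega$ contains $\Alt(\Omega)$ \cite{Cam}. The second is the following.

\begin{thm}[Babai {\cite[Thm.~8.3.5]{Bab}}]\label{th:babai}
Let $B$ be a permutation group on a finite set $\cX$, and let $\rho:B\onto\Alt(k)$ with $k>\max\{8,2+\log_2|\cX|\}$. Call $x\in\cX$ \emph{unaffected} if $\rho(B_x)=\Alt(k)$. Then $\rho$ maps the pointwise stabilizer of the set of unaffected points onto $\Alt(k)$.
\end{thm}

\section{Mapping class group actions}\label{s:mcg}

\subsection{The surfaces}
We treat two cases in parallel. As in \cite{Sam}, ``eventually'' means ``for all sufficiently large $g$''.

In the \emph{closed case}, $\Sigma=\Sigma^\circ$ is a pointed, closed, oriented surface with handles $1,\dots,g$ and standard generators $a_j,b_j$. We let $\cM$ be its pointed mapping class group and $\cN$ the Torelli subgroup.

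In the \emph{knot case}, $\Sigma$ has an extra handle with generators $a_0,b_0$. We obtain $\Sigma^\circ$ by deleting an open annulus parallel to $a_0$. Its boundary circle $\partial_1$ carries the basepoint and represents $a_0$, and its other boundary circle is $\partial_2$. We let $\cM$ be the mapping class group of $\Sigma^\circ$ relative to its boundary. It acts on $\Sigma$ by extending by the identity. We let $\cN$ be the subgroup of classes that become trivial when $\partial_1$ and $\partial_2$ are capped with disks.

In both cases $\cN$ is normal in $\cM$. Put $\pi=\pi_1(\Sigma)$ and $\pi^\circ=\pi_1(\Sigma^\circ)$. The group $\cM$ acts on homomorphisms $f:\pi\to E$ by $\alpha f=f\circ\alpha_*^{-1}$. It preserves the \emph{Schur invariant} $\sch(f)=f_*[\Sigma]\in H_2(E)$. We write $\ker^\circ f=\pi^\circ\cap\ker f$. Conditions on $a_0$ and $b_0$ are to be ignored in the closed case.

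\begin{thm}[Dunfield--Thurston {\cite[Thm.~6.23]{DT}}; see {\cite[Sec.~1.3]{Sam}}]\label{th:dt}
Let $E$ be a finite group. In the closed case, eventually any two surjections $\pi\onto E$ with the same Schur invariant lie in one $\cM$-orbit.
\end{thm}

We need a relative version. Orbit theorems for punctured surfaces are known \cite{Sam2}, but this form is easy to deduce directly.

\begin{lemma}\label{l:dt}
Let $E$ be a finite group. In either case, eventually any two homomorphisms $\pi\to E$ that are surjective on $\pi^\circ$, agree on $a_0$, and have the same Schur invariant lie in one $\cM$-orbit.
\end{lemma}

\begin{proof}
Only the knot case needs proof. Let $f$ be surjective on $\pi^\circ$. We first move $f$ so that it is trivial on $|E|+1$ handles, by the pigeonhole argument of \cite{DT}. Among any $|E|$ consecutive handles of positive index, some product $a_ia_{i+1}\cdots a_j$ lies in $\ker f$. It is represented by a non-separating simple curve. After a change of coordinates in these handles, we therefore have $f(a_j)=1$ for as many $j$ as we like. Among any $|E|$ of the resulting handles, some product of the $b_j$ lies in $\ker f$. Handle slides make this product one of the $b_j$ and keep the $a_j$ in the kernel. This yields a trivial handle, and we repeat.

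Next, slide one foot of a trivial handle around a loop in the rest of $\Sigma^\circ$. Since $f$ kills the circle around the foot, the values of $f$ on the other handles do not change. In this way the handle can be given the values $(y,1)$ for any $y\in E$. Use $|E|$ handles to carry all elements of $E$.

Give the last handle the values $(y,1)$, and push $\partial_2$ once over it, staying away from the other handles. This multiplies $f(b_0)$ by a conjugate of $y$, where the conjugating element does not depend on $y$. For a suitable $y$ we get $f(b_0)=1$.

Now $f$ induces a surjection onto $E$ from the group of the closed surface with handles $1,\dots,g$, with the same Schur invariant. Normalize both homomorphisms in this way and apply Theorem~\ref{th:dt} to those handles.
\end{proof}

\subsection{Schur invariants of lifts}
Let $L$ be monolithic with minimal normal subgroup $U$, and fix $\theta:\pi\onto L/U$. A \emph{lift} is a surjection $\pi\onto L$ that reduces to $\theta$. We write $\times_0$ for the fiber product over $L/U$. For two lifts, write $\sigma\sim\sigma'$ if
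\[
\sch(\sigma,\sigma')=\sch(\sigma,\sigma)\quad\text{in }H_2(L\times_0L).
\]

\begin{lemma}\label{l:schur}
Suppose that $\theta$ factors as $\pi\xrightarrow{f}E\onto L/U$. If $\beta,\sigma_1,\dots,\sigma_k$ are lifts with $\beta\sim\sigma_i$ for all $i$, then
\[
\sch(f,\sigma_1,\dots,\sigma_k)=\sch(f,\beta,\dots,\beta)\quad\text{in }H_2(E\times_0L\times_0\cdots\times_0L).
\]
Moreover, $\sim$ is an equivalence relation.
\end{lemma}

\begin{proof}
Put $E_1=E\times_0L$, and let $E_2$ be the fiber product of $E_1$ with $k$ more copies of $L$. Then $E_2\cong U^k\rtimes E_1$, with section $(e,l)\mapsto(e,l,l,\dots,l)$. The extension splits and $U$ is perfect, so the Lyndon--Hochschild--Serre spectral sequence gives a natural exact sequence
\[
0\to(H_2(U)_L)^k\to H_2(E_2)\to H_2(E_1)\to0.
\]
In the same way, the group of coinvariants $H_2(U)_L$ injects into $H_2(L\times_0L)$. The map $(e,l,l_1,\dots,l_k)\mapsto(l,l_i)$ induces the $i$th projection on $(H_2(U)_L)^k$. Hence a class in $H_2(E_2)$ is determined by its image in $H_2(E_1)$ and its $k$ images in $H_2(L\times_0L)$.

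It follows that $(f,\beta,\sigma_1,\dots,\sigma_k)$ and $(f,\beta,\beta,\dots,\beta)$ have the same Schur invariant. Forgetting the second coordinate proves the first claim.

Taking $f=\theta$ and $k=2$, we get $\sch(\sigma_1,\sigma_2)=\sch(\beta,\beta)=\sch(\sigma_1,\sigma_1)$. So $\beta\sim\sigma_1$ and $\beta\sim\sigma_2$ imply $\sigma_1\sim\sigma_2$. Since $\sim$ is reflexive, it is an equivalence relation.
\end{proof}

\subsection{A mapping class with small support}
Fix $N$ and $h$. Let $F$ be the free group on $a_1,\dots,a_h$, together with $a_0$ in the knot case. Call $\beta:F\onto L$ \emph{admissible} if $L$ is monolithic, $|L|\le N$, and, in the knot case, $\beta(a_0)\ne1$.

Call a homomorphism from $\pi$ \emph{initial} if it kills every $b_j$, and \emph{final} if it kills $a_j$ for every $j>h$. Those that are both initial and final are identified with the homomorphisms from $F$. We say that $\sigma$ is a \emph{factor} of $f$ if $\ker^\circ f\le\ker^\circ\sigma$.

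\begin{thm}\label{th:local}
Let $\beta$ be admissible. Eventually there is an $\alpha\in\cN$ with the following property, for every initial $f:\pi\to E$ with $|E|\le N$. If $\beta$ is a factor of $f$, then $\alpha f$ is not final. Otherwise $\alpha f=f$.
\end{thm}

\begin{proof}
Let $\theta$ be the reduction of $\beta$ modulo $U$. Let $\cL$ be the set of lifts $\sigma$ such that
\[
\sigma(\pi^\circ)=L,\qquad\sigma(a_0)=\beta(a_0),\qquad\sigma\sim\beta.
\]
Let $\Gamma\le\cM$ be the stabilizer of the set $\cL$. It acts on $\Omega=\{\ker^\circ\sigma\mid\sigma\in\cL\}$. A mapping class that takes one member of $\cL$ to a member of $\cL$ fixes $\theta$ and preserves the equivalence relation $\sim$, so it lies in $\Gamma$.

Here is a supply of members of $\cL$. Suppose that $\sigma$ agrees with $\beta$ on the handles $j\le h$ and takes values in $U$ on the others. If $(\beta,\sigma)$ factors through a free group, then $\sch(\beta,\sigma)=0=\sch(\beta,\beta)$, so $\sigma\in\cL$. This happens, for example, if $\sigma$ kills one of the two generators of each handle. Distinct $\sigma$ of this kind give distinct elements of $\Omega$, since they agree on a subgroup that maps onto $L$. In particular $|\Omega|\ge|U|^{g-h}$.

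\emph{Step 1: the stabilizer of one homomorphism.} Let $f:\pi\to E$ be initial with $|E|\le N$. Let $\Omega_f$ consist of the elements of $\Omega$ that do not contain $\ker^\circ f$. Its complement in $\Omega$ has at most $2^N$ elements. We claim that eventually the image of the stabilizer $\Gamma_f$ in $\Sym(\Omega)$ contains $\Alt(\Omega_f)$.

Let $E_1$ be the image of $(f,\theta)$. This is also its image on $\pi^\circ$, because $f$ and $\theta$ kill $b_0$. Take $\sigma_1,\dots,\sigma_6\in\cL$ that represent distinct elements of $\Omega_f$, and consider
\[
(f,\theta,\sigma_1,\dots,\sigma_6):\pi\to E_1\times_0L\times_0\cdots\times_0L.
\]
Each of $\ker^\circ f$, $\ker^\circ\theta$, and $\ker^\circ\sigma_j$ for $j\ne i$ has non-trivial image under $\sigma_i$. By Lemma~\ref{l:prime}, their intersection maps onto $U$. So the image of $\pi^\circ$ contains $U^6$, and hence it is the whole fiber product.

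The value of this homomorphism on $a_0$ does not depend on the $\sigma_i$, and by Lemma~\ref{l:schur} neither does its Schur invariant. The target has order at most $N^8$, so Lemma~\ref{l:dt} applies uniformly in $f$. Any two such tuples are thus related by a mapping class, which necessarily lies in $\Gamma_f$. So $\Gamma_f$ is 6-transitive on $\Omega_f$ and induces at least $\Alt(\Omega_f)$ there. The subgroup that fixes $\Omega\smallsetminus\Omega_f$ pointwise is normal of bounded index, so it too induces at least $\Alt(\Omega_f)$. This proves the claim.

\emph{Step 2: the group $\Gamma\cap\cN$ acts non-trivially on $\Omega$.} Let $\delta$ be the curve that cuts off handle $g$, and write $T_\delta$ for its Dehn twist.

In the closed case $T_\delta\in\cN$, and $T_\delta\in\Gamma$ because it fixes $\beta$. Since $U$ is not nilpotent, it has non-commuting elements $u,v$ of coprime orders. Then $\langle u,v\rangle$ is not nilpotent, so $[u,v]$ is not central in it. Modify $\beta$ to take the values $(v,u)$ and $(u,v)$ on handles $g-1$ and $g$. The result $\sigma$ is in our supply. The twist conjugates its values on handle $g$ by $[u,v]^{\pm1}$ and leaves the other handles alone. So it moves $\ker^\circ\sigma$.

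In the knot case, choose $\delta'$ so that $\delta$, $\partial_2$ and $\delta'$ bound a pair of pants. The class $T_{\delta'}T_\delta^{-1}T_{\partial_2}^{-1}$ lies in $\cN$ and fixes $\beta$. Modify $\beta$ to take the values $(u,1)$ on handle $g$. The class conjugates $u$ by a fixed conjugate $y$ of $\beta(a_0)^{\pm1}$, and it changes no other value. Since $y\ne1$ and $C_L(U)=1$, some $u\in U$ is moved.

\emph{Step 3: passing to $\cN$.} By Step 1 with $f$ trivial, the image of $\Gamma$ contains $\Alt(\Omega)$. By Step 2 and normality, so does the image of $\Gamma\cap\cN$.

Let $\cX$ be the set of all homomorphisms from $\pi$ to groups of order at most $N$, using one group from each isomorphism class. Then $\log|\cX|=O(g)$. For an initial $f\in\cX$, the group $\Gamma_f\cap\cN$ is normal in $\Gamma_f$ and has index at most $|\cX|$ in $\Gamma\cap\cN$. Its image therefore meets $\Alt(\Omega_f)$ in a normal subgroup of index at most $|\cX|$. As $|\Omega_f|$ grows exponentially with $g$, this subgroup is eventually all of $\Alt(\Omega_f)$.

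\emph{Step 4: all homomorphisms at once.} Our supply contains exponentially many $\sigma$ with $\sigma(a_{g-1})\ne1$ and $\sigma(b_g)\ne1$. No such $\sigma$ is a factor of an initial homomorphism or of a final one. Let $D\subseteq\Omega$ consist of $\ker^\circ\beta$ and the kernels of $g^2$ such $\sigma$.

Consider the elements of $\Gamma\cap\cN$ that act on $\Omega$ by elements of $\Alt(D)$, and let $B$ be their image in $\Sym(\cX)$. Since $\cL\subseteq\cX$, we obtain a surjection $B\onto\Alt(D)$. If $f$ is initial and $\beta$ is not a factor of $f$, then $D\subseteq\Omega_f$. By Step 3, such an $f$ is unaffected.

Eventually $|D|>\max\{8,2+\log_2|\cX|\}$. Theorem~\ref{th:babai} then gives an $\alpha\in\Gamma\cap\cN$ that fixes all of these $f$ and moves $\ker^\circ\beta$ to another element of $D$. If $\beta$ is a factor of $f$, then $\alpha\beta$ is a factor of $\alpha f$, and so $\alpha f$ is not final.
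\end{proof}

\section{Filters and relations}\label{s:filters}

\subsection{The filter gadget}
Let $V$ be a handlebody of genus $h$. In the closed case put $V^\circ=V$. In the knot case, let $V^\circ$ be the exterior of a trivial arc in $V$. Identify $\pi_1(V^\circ)$ with $F$, so that $a_0$ is the meridian of the arc.

Let $X$ be a closed oriented 3-manifold that contains $V$, or the exterior of a knot in $S^3$ that meets $V$ in the given arc. The complement of $V$ in $X$ carries all of $\pi_1(X)$.

\begin{prop}\label{p:filter}
For each admissible $\beta$ there is a modification of the interior of $V$, independent of $X$, that produces a manifold $X'$ with the following properties.
\begin{enumerate}
\item In the closed case, $H_1(X')\cong H_1(X)$. In the knot case, $X'$ is the exterior of a knot in $S^3$.
\item If $|E|\le N$, then $H(X',E)$ is in bijection with the set of $f\in H(X,E)$ such that $\ker(f|_F)\not\le\ker\beta$. Corresponding homomorphisms agree outside $V$ and have the same image.
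\end{enumerate}
\end{prop}

\begin{proof}
Take $g$ and $\alpha$ from Theorem~\ref{th:local}. Add $g-h$ trivial handles to a parallel copy of $\partial V$. The part of the resulting surface in $V^\circ$ is a copy of $\Sigma^\circ$, and it cuts $V^\circ$ into two pieces. The inner piece is a handlebody with boundary $\Sigma$, in which all $b_j$ bound disks. The outer piece is $\Sigma^\circ\times[0,1]$ with 2-handles attached along the $a_j$ with $j>h$. Reglue the two pieces by $\alpha$, and call the result $W$.

In the closed case $\alpha$ acts trivially on homology, so $H_1$ does not change. In the knot case $\alpha$ is isotopic to the identity after capping, so the regluing only replaces the arc in $V$ by another arc with the same endpoints. This proves part 1.

A homomorphism $\pi_1(W)\to E$ is an initial $f$ such that $\alpha f$ is final. By Theorem~\ref{th:local}, these are exactly the $f$ that are both initial and final and do not have $\beta$ as a factor. They are thus the homomorphisms $f:F\to E$ with $\ker f\not\le\ker\beta$. Each of them satisfies $\alpha f=f$. So it induces the same homomorphism on the outer piece, and hence on the connected surface $\partial V\cap V^\circ$, for $W$ as for $V^\circ$. That surface carries all of $F$. Part 2 now follows from van Kampen's theorem.
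\end{proof}

\subsection{Imposing relations}

\begin{thm}\label{th:sieve}
Fix $N$. Let $X$ be a closed 3-manifold given by a blackboard-framed surgery diagram, or a knot exterior given by a knot diagram. Let $w_1,\dots,w_m$ be words in the Wirtinger generators. In polynomial time one can construct an $X'$ of the same kind, with the same homology, such that whenever $|E|\le N$ there is a bijection
\[
\{\pi_1(X')\onto E\}\longleftrightarrow\{f:\pi_1(X)\onto E\mid f(w_i)\in\Rad(E)\text{ for all }i\}.
\]
In the knot case, the bijection preserves the image of $\gamma$.
\end{thm}

\begin{proof}
Put $r=\lfloor\log_2N\rfloor$ and $h=r+1$. Consider all triples that consist of a word $w_i$, a list $(y_1,\dots,y_r)$ of Wirtinger generators, and an admissible $\beta$ with $\beta(a_1)\ne1$. Up to isomorphism of the target, there are only boundedly many $\beta$.

For each triple, draw a bouquet of loops that represent $w_i,y_1,\dots,y_r$. In the knot case, put its vertex on the arc of the knot whose meridian is $\gamma$. Make the bouquets disjoint and thicken each one to a copy of $V$, so that
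\[
a_0\mapsto\gamma,\qquad a_1\mapsto w_i,\qquad a_{j+1}\mapsto y_j.
\]
Apply Proposition~\ref{p:filter} to each copy in turn, with its own $\beta$. We determine which surjections $f:\pi_1(X)\onto E$ survive.

If $f(w_i)\in\Rad(E)$, then $f(w_i)$ lies in the radical of every subgroup of $E$ that contains it. So $a_1$ dies in every monolithic quotient of $f(F)$, and $f$ passes every filter for $w_i$.

If $f(w_i)\notin\Rad(E)$, then Lemma~\ref{l:rad} gives a monolithic quotient $q:E\onto L$ with $qf(w_i)\ne1$. The images of some $r$ Wirtinger generators generate $E$. For that list, $\beta=qf|_F$ is surjective. In the knot case $\beta(a_0)\ne1$, because $\gamma$ normally generates the knot group. So one of the filters deletes $f$.

It remains to bound the cost. There are polynomially many bouquets, and they can be drawn with polynomially many crossings. Each modification inserts one of finitely many fixed patterns into a handlebody. The pattern is an arc in the knot case. In the closed case it is a framed link, since $\alpha$ is a product of Dehn twists. Each loop of a bouquet is thereby replaced by boundedly many parallel strands, and each vertex by a tangle of bounded size.
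\end{proof}

\section{Reductions}\label{s:red}

\subsection{Encoding a formula}\label{ss:encoding}
In the closed case, let $G$ be non-trivial and perfect. In the knot case, let $G$ be non-solvable and normally generated by $c$. Either way $\bar G\ne1$. Fix $N\ge|G|$ and put $r=\lfloor\log_2N\rfloor$.

We fix a manifold $Y$ with a surjection $\Lambda=\pi_1(Y)\onto G$, and an element $t$ that normally generates $\bar G$. In the knot case, $Y$ is the exterior of a knot with a surjective coloring, and $t$ is the image of $c$.

In the closed case, $Y$ is a homology sphere made as follows. Map the free group $\pi_1(\#^kS^1\times S^2)$ onto $G$. Since $G$ is perfect, the kernel contains elements that form a basis of $H_1$. Perform integral surgery on disjoint knots that represent them. The result is a homology sphere, and the surjection extends to it because it kills the meridians and longitudes of these knots. By Lemma~\ref{l:prime}, $\bar G$ maps onto the product of its simple quotients, and we choose $t$ to be non-trivial in each of them.

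Let $\sigma:\Lambda\onto\bar G$ be the induced map. Take a 3-CNF formula in $x_1,\dots,x_n$ with solution set $\Sol$, and put $s=|\Sol|$ and $x_0=0$. Let $X$ be the connected sum of $n+1$ copies of $Y$, or the exterior of the corresponding connected sum of knots. Its group $\Pi$ is the free product of copies $\Lambda_0,\dots,\Lambda_n$ of $\Lambda$, amalgamated along $\gamma$ in the knot case. For each assignment $x\in\{0,1\}^n$, define
\[
\phi_x:\Pi\onto\bar G,\qquad\phi_x|_{\Lambda_i}=t^{x_i}\sigma t^{-x_i}.
\]
These maps agree on $\Lambda_0$, and $t$ is not central, so they have distinct kernels. Put
\[
\phi=(\phi_x)_{x\in\Sol}:\Pi\to\bar G^{\Sol}.
\]

Let $I\subseteq\{0,\dots,n\}$ contain $0$ and have at most $r+4$ elements. Let $\Pi_I$ be generated by the $\Lambda_i$ with $i\in I$. Let $R_I\le\Pi_I$ be the intersection of the kernels of $\phi_x|_{\Pi_I}$, over all assignments that satisfy every clause whose variables lie in $I$. It has finite index in $\Pi_I$, and up to relabeling there are only boundedly many possibilities for it. So we can list generators of all the $R_I$ in polynomial time. Apply Theorem~\ref{th:sieve} to $X$ and these words, and call the result $X'$.

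\begin{lemma}\label{l:patch}
For $|E|\le N$, the surjections $\pi_1(X')\onto E$ correspond to the surjections $f:\Pi\onto E$ with $f(\ker\phi)\le\Rad(E)$. If $E$ is monolithic, these are the surjections that factor through $\phi_x$ for some $x\in\Sol$.
\end{lemma}

\begin{proof}
Each $R_I$ lies in $\ker\phi$. By Theorem~\ref{th:sieve} and Lemma~\ref{l:rad}, it is enough to show that a surjection $f$ onto a monolithic group $L$ of order at most $N$ that kills every $R_I$ factors through some $\phi_x$ with $x\in\Sol$.

Choose $I_0\ni0$ with $|I_0|\le r+1$ and $f(\Pi_{I_0})=L$. For each $I\supseteq I_0$, Lemma~\ref{l:prime} shows that $f=q\phi_x$ on $\Pi_I$, for some $q:\bar G\onto L$ and some $x$ that satisfies the clauses within $I$. The map $q$ is determined by $f|_{\Lambda_0}$, so it is independent of $I$. The element $q(t)$ normally generates $L$, so it is not central. Hence $f|_{\Lambda_i}$ determines $x_i$ for each $i\in I$.

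Every variable and every clause lies within some such $I$. The local assignments therefore combine to a solution $x$ with $f=q\phi_x$.
\end{proof}

\subsection{Reduction to homology spheres}
In the closed case we put $M=X'$. This is a homology sphere, and a surgery diagram can be converted to a triangulation in polynomial time.

\begin{lemma}\label{l:onto}
In the closed case, $\phi$ is surjective. The same holds with any set of assignments in place of $\Sol$.
\end{lemma}

\begin{proof}
For $S\subseteq\Sol$, let $\bar G_S\le\bar G^{\Sol}$ be the group of functions that are constant on $S$ and trivial elsewhere. The image of $\Lambda_0$ is $\bar G_{\Sol}$. Comparing $\Lambda_i$ with $\Lambda_0$, we find in the image of $\phi$ the function that equals $[t,y]$ on $S_i=\{x\mid x_i=1\}$ and is trivial elsewhere, for each $y\in\bar G$. The elements $[t,y]$ generate a normal subgroup with cyclic quotient, so they generate $\bar G$. Thus the image contains $\bar G_{S_i}$.

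The family of sets $S$ such that the image contains $\bar G_S$ is closed under complements. It is closed under intersections because $[\bar G_S,\bar G_{S'}]=\bar G_{S\cap S'}$. So it contains every singleton.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main1} and Corollary~\ref{c:spheres}]
We begin with part 3. By Lemmas~\ref{l:patch} and~\ref{l:onto}, we must count the surjections $\Pi\onto E$ whose reduction to $\bar E$ is $\phi$ followed by a surjection $\bar G^{\Sol}\onto\bar E$. The images of the factors of $\bar G^{\Sol}$ commute and $\bar E$ has trivial center, so $\bar E$ is their direct product. Suppose that $k$ of them are non-trivial. Then $k\le r$. The case $k=0$ contributes nothing, since $\Pi$ is perfect and $E\ne1$.

There are $\binom sk$ choices of the $k$ factors. Fix one, and fix a surjection $\psi:\bar G^k\onto\bar E$ that is non-trivial on each factor. On every $\Lambda_i$, the resulting map $\Pi\onto\bar E$ is conjugate to $\psi\circ(\sigma,\dots,\sigma)$. For a subgroup $B\le E$ that maps onto $\bar E$, let $m(\psi,B)$ be the number of lifts of this last map to homomorphisms $\Lambda\to B$. Conjugate maps have equally many lifts, so the map from $\Pi$ has $m(\psi,B)^{n+1}$ lifts to $B$. M\"obius inversion gives \eqref{e:main} with
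\begin{equation}\label{e:coeff}
a_{E,k}(n)=\frac1{|\Aut(E)|}\sum_\psi\sum_B\mu(B,E)\,m(\psi,B)^{n+1}.
\end{equation}
For $n\ge N$ there are $k$ distinct assignments, so by Lemma~\ref{l:onto} the double sum counts an $\Aut(E)$-invariant set of surjections. Hence $a_{E,k}(n)$ is a non-negative integer. Each $\phi_x$ lifts to a surjection onto $G$, so $a_{G,1}(n)\ge1$. This proves part 3.

Under the hypotheses of part 2, only $k=1$ and $B=G$ occur for $E=G$, and $\psi$ ranges over $\Aut(G)$. So $\#Q(M,G)=s$.

In general $\#Q(M,G)$ vanishes exactly when $s=0$, which gives $\NP$-hardness. Write $\#Q(M,G)=F_n(s)$. This function is strictly increasing in $s$, so its value determines $s$ by binary search once $n$ is known. For an almost parsimonious reduction, we arrange that the value also determines $n$, or that $n$ is not needed.

By \eqref{e:coeff}, each coefficient of $F_n$ is a fixed linear combination of functions $b^n$ with $b$ a positive integer. Let $b$ be the largest base that occurs after cancellation. If $b=1$, then $F_n$ does not depend on $n$. Otherwise, since the coefficients are non-negative, there is a constant $\kappa>0$ such that
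\[
\kappa b^n\le F_n(s)\le\kappa^{-1}b^ns^N
\]
for all $s\ge N$ and all large $n$. Replace the given formula by one with $N$ times as many solutions. Then add variables that are forced to be $0$, until $n$ is a power of $2$ so large that
\[
b^{3n/4}<F_n(s)<b^{3n/2}\qquad\text{unless }s=0.
\]
This takes only polynomially many variables. These intervals are disjoint for distinct powers of $2$, so a non-zero value determines $n$. This proves part 1.

For the corollary, the solvable case holds because $\pi_1(M)$ is perfect. If $G_1$ is not solvable, let $G$ be the last term of its derived series and let $N=|G_1|$. Then
\[
\#H(M,G_1)-1=\sum_{1\ne E\le G_1}|\Aut(E)|\cdot\#Q(M,E)
\]
has all of the properties of $F_n(s)$ that were just used.
\end{proof}

\subsection{Reduction to knot complements: non-solvable groups}

\begin{proof}[Proof of Theorem~\ref{th:main2}(3)]
Let $K$ be the knot with exterior $X'$. If $s=0$, then $\ker\phi=\Pi$. By Lemma~\ref{l:patch}, every quotient of the knot group of order at most $N$ is then solvable, and $Q(K,G,c)$ is empty. If $x\in\Sol$, then $\phi_x$ lifts to a surjection $\Pi\onto G$ with $\gamma\mapsto c$: on the $i$th summand, conjugate the given coloring by $c^{x_i}$. This surjection survives. So $Q(K,G,c)$ is non-empty exactly when the formula is satisfiable.

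If $G$ is monolithic, then the surviving surjections with $\gamma\mapsto c$ are the maps $q\phi_x$ with $x\in\Sol$ and $q\in\Aut(G,c)$. They are all distinct, so $\#Q(K,G,c)=s$.
\end{proof}

\subsection{Cables and torus knots}\label{ss:cables}
It remains to prove Theorem~\ref{th:main2}(2). By Lemmas~\ref{l:central} and~\ref{l:dedekind}, it suffices to show that $\#H(K,G,c)$ is hard when $G$ has trivial center and $P=G'$ is non-abelian. Note that $G=P\langle c\rangle$.

A \emph{block} is a diagram of a long knot $J$ that runs from left to right, together with a thin horizontal strip that meets the diagram in vertical strands. A \emph{cable} is a set of consecutive strands in the strip. Its \emph{word} is the product of their Wirtinger generators, with signs given by the orientations. Its \emph{holonomy} in a coloring is the image of its word.

Any finite list of elements of the knot group can be realized as the words of disjoint cables. For each letter, pull a finger from the corresponding arc over the diagram and across the strip. One of its two strands has the required orientation. Gather the chosen strands by passing them over the others, and return them on the other side of the strip.

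We place copies of a block side by side, so that they form a connected sum with one long strip. To \emph{apply a tangle} to some cables, we pass them over all other strands to the left end of the strip, keeping their order. We then insert the tangle and pass the cables back. If the tangle preserves the holonomy of each cable, then all other strands leave the strip with the colors that they had on entering.

For a prime $p$ that divides $|G|$, write $|G|^2=mm'$, with $m$ a power of $p$ and $m'$ prime to $p$. Let $T_p$ be the $(m',m)$ torus knot. A $p'$-element is an element whose order is prime to $p$.

\begin{lemma}\label{l:torus}
The meridian of $T_p$ has a factorization $\gamma=uv$ in the knot group with the following property. If $|E|$ divides $|G|^2$, then $f\mapsto(f(u),f(v))$ is a bijection from homomorphisms to $E$ to pairs that consist of a $p'$-element and a $p$-element of $E$. Every such homomorphism kills the longitude.
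\end{lemma}

\begin{proof}
The knot group is $\langle x,y\mid x^{m'}=y^m\rangle$. The meridian is $\gamma=x^iy^j$ with $mi+m'j=1$, and the longitude is $x^{m'}\gamma^{-mm'}$. The order of the image of $x^{m'}=y^m$ in $E$ divides both $m$ and $m'$, so this image is trivial. Therefore the longitude dies, $f(x)$ is an arbitrary $p'$-element, and $f(y)$ is an arbitrary $p$-element. Since $i$ is prime to $m'$ and $j$ is prime to $m$, we can take $u=x^i$ and $v=y^j$.
\end{proof}

\subsection{Reduction to knot complements: $G'$ not nilpotent}
Suppose that $P$ is not nilpotent. Then for some prime $p$, it contains a $p'$-element and a $p$-element that do not commute. Let $y_0$ be their product.

Let $w(y)$ be the number of ways to write $y\in G$ as a $p'$-element times a $p$-element. Every element has exactly one such factorization with commuting factors, so
\[
w(y)\ge1,\qquad w(1)=1,\qquad w(y_0)\ge2.
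\]
The function $w$ is invariant under conjugation. It is also invariant under inversion, since $(uv)^{-1}=u^{-1}(uv^{-1}u^{-1})$.

Let $J$ be a knot with a surjective coloring $f_1$. Choose an element $\omega$ of the commutator subgroup of its group with $f_1(\omega)=y_0$. Make $J$ into a block with two cables, whose words are $\omega$ and $\omega^{-1}$.

Given a multigraph $\Theta$, take one block for each vertex. For each edge, take the first cable of one endpoint and the second cable of the other. Apply the tangle that ties all of their strands together into $T_p$, with framing zero. The result is a knot $K$ with a diagram of polynomial size.

Let $\eta$ be a small circle around the two cables. Tying them into $T_p$ amounts to replacing a tubular neighborhood of $\eta$ by the exterior of $T_p$. The longitude of $T_p$ is glued to the meridian of $\eta$, and the meridian of $T_p$ to the longitude of $\eta$. By Lemma~\ref{l:torus}, every coloring kills the meridian of each $\eta$. So it induces a coloring $f$ of the connected sum, and each $f$ extends over each inserted piece in $w(f(\eta))$ ways. Hence
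\[
\#H(K,G,c)=\Part_C(\Theta),\qquad C(f,f')=w\big(f(\omega)f'(\omega)^{-1}\big),
\]
where $C$ is indexed by $H(J,G,c)$. This matrix is symmetric and positive, with diagonal entries $1$. Its entry at $f_1$ and the coloring with cyclic image is $w(y_0)\ge2$. So it has rank at least $2$, and Theorem~\ref{th:bg} applies.

\subsection{Reduction to knot complements: $G'$ nilpotent}\label{ss:nilpotent}
Finally, suppose that $P$ is nilpotent of class $d\ge2$. Write $P=P_p\times P_{p'}$, where the Sylow subgroup $P_p$ has class $d$. Let $A=(P_p)_\ab$. Let $Z\ne1$ be the $d$th term of the lower central series of $P_p$, and let $\hat Z$ be its character group. The subgroup $Z$ is central in $P$.

The element $c$ acts on these abelian groups, and $1-c$ is invertible on each of them. On $Z$, and hence on $\hat Z$, this holds because a fixed element would be central in $G$. On $A$ it holds because $G/P'[P,c]$ is abelian, so that $1-c$ is surjective on $P_\ab$.

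\subsubsection{The block}
Take $J=T_p$, with one cable whose word is $\omega=[u,\gamma]$.

For $z\in Z$, a \emph{$z$-coloring} of the block is an assignment of colors that obeys the Wirtinger relations and starts with $c$ at the left end, except that the cable is conjugated by $z$ as it crosses the strip. All colors are conjugate to $c$, so the holonomy lies in $P$ and commutes with $z$. Let $\eta$ be a small circle around the cable. A $z$-coloring is then the same thing as a homomorphism from the group of the link $J\cup\eta$ that sends $\gamma$ to $c$ and the over-arc of $\eta$ to $z$. In particular, the right end also has color $c$.

\begin{lemma}\label{l:block}
The block has no $z$-colorings with $z\ne1$. For $z=1$, the number of colorings whose holonomy has a given image in $A$ is a positive constant $\kappa$.
\end{lemma}

\begin{proof}
Let $c_0$ be the $p'$-part of $c$. First consider any group $E=P_1\langle c\rangle$ whose order divides $|G|^2$, where $P_1$ is a normal $p$-subgroup and $1-c$ is invertible on $(P_1)_\ab$. We claim:
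\begin{enumerate}
\item[(a)] The map $f\mapsto f(u)$ is a bijection from $H(J,E,c)$ to the set of $P_1$-conjugates of $c_0$.
\item[(b)] The image of $f(\omega)$ in $(P_1)_\ab$ is equidistributed.
\end{enumerate}

For (a), we use Lemma~\ref{l:torus}. The quotient $E/P_1$ is cyclic, so $f(u)$ is a $p'$-element of $P_1c_0$. By the Schur--Zassenhaus theorem it is $P_1$-conjugate to $c_0$. Conversely, if $c_1$ is such a conjugate, then $c_1^{-1}c\in P_1c_0^{-1}c$ is a $p$-element.

For (b), if $f(u)=yc_0y^{-1}$, then the image of $f(\omega)$ is $(1-c)(1-c_0)y$ in additive notation. The map $1-c_0$ is invertible. Otherwise $c$ would act with $p$-power order on its kernel, a non-trivial $p$-group, and would have a non-zero fixed point. This proves (b).

The group $G$ is the fiber product of $G/P_{p'}$ and $G/P_p$ over the cyclic group $G/P$. So a $z$-coloring in $G$ is a $z$-coloring in $G/P_{p'}$ together with an arbitrary coloring in $G/P_p$. We may therefore work in $E=G/P_{p'}$, and the second assertion follows from (b).

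Let $f'$ be a $z$-coloring in $E$. Modulo $Z$ it is an ordinary coloring. By (a), applied to $E/Z$ and to $E$, that coloring lifts to a coloring $f$ in $E$. Then $\chi(y)=f'(y)f(y)^{-1}$ is a 1-cocycle on the exterior of $J\cup\eta$ with values in $Z$. Here a loop acts on $Z$ by $c$ raised to its linking number with $J$. The value of $\chi$ on the meridian of $\eta$ is $z$.

Let $\xi\in\hat Z$. By (b), applied to $\hat Z\rtimes\langle c\rangle$, there is a 1-cocycle $\psi$ on the exterior of $J$ with values in $\hat Z$ and with $\psi(\omega)=\xi$. It is trivial on the meridian of $\eta$.

The cup product $\chi\cup\psi$ is a 2-cocycle on the link exterior with untwisted coefficients in $\mathbb C^\times$. It therefore evaluates to $1$ on the boundary. The torus around $J$ contributes $1$, because its cohomology with coefficients in $Z$ vanishes when $1-c$ is invertible. On the torus around $\eta$ the coefficients are untwisted and the longitude is $\omega^{\pm1}$, so the contribution is $\xi(z)^{\pm1}$. Thus $\xi(z)=1$ for every $\xi$, and $z=1$.
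\end{proof}

\subsubsection{The braid gadget}
Let $b$ be the pure braid on strands $0,\dots,d$, with meridians $y_0,\dots,y_d$, in which strand $0$ travels around the others along the commutator $[\dots[y_1,y_2],\dots,y_d]$. The braid conjugates $y_i$ by a word $\ell_i$, the longitude of strand $i$.

Deleting any strand makes $b$ trivial. So $\ell_i$ becomes trivial when we set $y_j=1$ for any $j\ne i$. Every non-constant monomial in the Magnus expansion of $\ell_i$ therefore contains all $d$ of these variables. It follows that, modulo commutators of weight $d+1$, the word $\ell_i$ is a product of commutators of weight $d$ in which each $y_j$ with $j\ne i$ appears once. By construction, $\ell_0$ is congruent to $[\dots[y_1,y_2],\dots,y_d]^{\pm1}$.

Let $e=|P_{p'}|$. When evaluated in $P$, the word $\ell_i^e$ thus defines a map
\[
\lambda_i:A^{d+1}\to Z
\]
that is independent of the $i$th variable and is a homomorphism in each of the others. The map $\lambda_0$ is non-trivial, because $P_p$ has class $d$ and $e$ is prime to $p$.

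Our gadget is $b^e$, with each strand replaced by a cable. If the holonomies have images $a=(a_0,\dots,a_d)$ in $A$, then the gadget conjugates the $i$th cable by $\lambda_i(a)$. It preserves every holonomy.

\subsubsection{End of the proof}
Take $n$ blocks, and apply gadgets to some increasing $(d+1)$-tuples of them. The braids are pure, so the result is a knot $K$. A coloring of $K$ consists of a $z_j$-coloring of the $j$th block for each $j$, where $z_j$ is the product of the values $\lambda_i$ contributed by the gadgets on that block. Thus $z_j$ is a function of the vector $a\in A^n$ of holonomies. By Lemma~\ref{l:block},
\[
\#H(K,G,c)=\kappa^n\cdot\#\{a\in A^n\mid z_j(a)=1\text{ for all }j\}.
\]

Express each condition as an average over $\xi_j\in\hat Z$. Put $B=A\times\hat Z$, written additively. For elements $X_i=(a_i,\xi_i)$ of $B$, define
\[
\tau(X_0,\dots,X_d)=\prod_{i=0}^d\xi_i\big(\lambda_i(a_0,\dots,a_d)\big).
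\]
Then
\begin{equation}\label{e:fourier}
\#H(K,G,c)=\Big(\frac\kappa{|Z|}\Big)^n\sum_{X\in B^n}\ \prod_{\text{gadgets }(j_0,\dots,j_d)}\tau(X_{j_0},\dots,X_{j_d}).
\end{equation}
Each factor of $\tau$ is a character of each $X_i$, since the $i$th factor depends on $X_i$ only through $\xi_i$ and the others only through $a_i$. Also $\tau$ is not identically $1$, because $\lambda_0$ is non-trivial.

Define a matrix indexed by $B$ by
\[
W(X_0,X_1)=\sum_{X_2,\dots,X_d\in B}\tau(X_0,X_1,X_2,\dots,X_d).
\]
Since $d\ge2$, we can sum over $X_d$ first, and this shows that the entries are non-negative integers. They equal $|B|^{d-1}$ when $X_0=0$ or $X_1=0$. Some entry is smaller, because $\tau$ is non-trivial. Hence $W$ has rank at least $2$. The matrix $C=WW^{\mathsf T}$ is then symmetric, has positive integer entries, and has rank at least $2$.

Given a multigraph $\Theta$, take one block for each vertex, followed by one block for each edge. For each end of each edge, apply a gadget to the vertex block, the edge block, and $d-1$ new blocks placed on the right. In \eqref{e:fourier}, the sum over these new blocks gives a factor of $W$, and the sum over the edge block then gives a factor of $C$. Therefore
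\[
\#H(K,G,c)=(\kappa/|Z|)^n\,\Part_C(\Theta).
\]
The diagram of $K$ has polynomial size, so Theorem~\ref{th:bg} completes the proof of Theorem~\ref{th:main2}. \qed

\section{Discussion and further directions}\label{s:discussion}

\subsection{Sharper hardness}
If $\Rad(G)=1$, then the coefficients $a_{G,k}(n)$ in \eqref{e:coeff} are constants. In general they can grow exponentially with $n$, because each summand lifts through the radical independently. We do not know whether every perfect $G$ admits a reduction in which $\#Q(M,G)$ is a fixed polynomial in $s$. Nor have we determined exactly which perfect groups admit a parsimonious reduction. Any answer has to respect the constraints on twisted cohomology found in \cite{SWo}.

The filters depend on the classification of finite simple groups, and we give no bound on their genus. Parts 1 and 2 of Theorem~\ref{th:main2} do not use the classification.

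\subsection{Existence problems for solvable groups}
For solvable targets, counting and existence can differ in complexity. Perko \cite{Per} showed that every surjection from a knot group onto $\Sym(3)$ lifts to a surjection onto $\Sym(4)$. So linear algebra decides whether a knot group has a $\Sym(4)$ quotient. Yet counting these quotients is $\shP$-hard, by Corollary~\ref{c:knots} and the fact that the proper subgroups of $\Sym(4)$ are metabelian. We leave open the classification of the solvable pairs $(G,c)$ for which the existence of a surjective coloring is $\NP$-complete.

\end{document}
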